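# Subnormal verbal embeddings into finitely presented groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikaelian proved that, for every non-trivial word set $V$, every countable group $H$ embeds subnormally in a two-generator group $G$ with $H\le V(G)$, and that $G$ can be taken solvable if $H$ is. We prove that $G$ can be taken of type $\mathrm{FP}_2$, and finitely presented if $H$ is recursively presented. The defect is at most two, which is optimal, and one group $G$ serves for all $V$. We also prove a solvable Higman embedding theorem: every recursively presented solvable group of derived length $l$ is subnormal, of defect at most two, in a group finitely presented in the variety of solvable groups of length at most $l+4$.

## 1. Introduction

A word set $V\subseteq F_\infty$ is *non-trivial* if it contains a non-identity element. We write $V(G)$ for the verbal subgroup and $\mathfrak A$ for the variety of abelian groups. A countable group is *recursively presented* if it has a presentation on a finite or countable alphabet with a recursively enumerable set of relators. A group is *finitely presented in a variety* if it is the quotient of a finitely presented group by the verbal subgroup of that variety.

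### Previous results

Higman, Neumann and Neumann [HNN] embedded every countable group in a two-generator group. Neumann and Neumann [NN] showed that a countable group in a variety $\mathfrak U$ embeds in a two-generator group in $\mathfrak U\mathfrak A^2$. Subnormal embeddings into two-generator groups are due to Hall and Dark [Dk].

Our starting point is Mikaelian's theorem [M1, Theorem 1]. Given a countable group $H$ and a non-trivial $V$, it provides a two-generator group $G$, depending on $V$, in which $H$ is subnormal and lies in $V(G)$. If $H$ is solvable, so is $G$. The defect obtained is $6$, and a reduction to $4$ is stated without proof. Without the requirement of finite generation, the defect is $2$. Later subnormal embeddings preserve orderability and torsion-freeness [M2], or decidability of the word problem [Db]. These results give no finiteness property of $G$ beyond finite generation.

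Stronger finiteness properties are known without subnormality. Higman [Hi] embedded recursively presented groups in finitely presented groups. Leary [L] embedded countable groups in groups of type $\mathrm{FP}_2$. Their theorems were recently extended to types $\mathrm F_\infty$ and $\mathrm{FP}_\infty$ [BM, OA]. For abelian groups a subnormal version is known, since Ould Houcine [OH] embedded every countable abelian group in the centre of a finitely presented group.

Within varieties, Baumslag and Remeslennikov embedded finitely generated metabelian groups in finitely presented metabelian groups (see [Ba]). Olshanskii [Ol] proved a Higman theorem for Burnside varieties of large odd exponent.

### New results

Let $H^{(\omega)}$ be the restricted direct product of countably infinitely many copies of $H$. If $N\cong H^{(\omega)}$ is normal in $G$, then $H\trianglelefteq N\trianglelefteq G$, so $H$ is subnormal of defect at most two.

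**Theorem A.** *Let $H$ be a countable group. There is a two-generator group $G$ of type $\mathrm{FP}_2$ with a normal subgroup $N\cong H^{(\omega)}$ such that $N\le V(G)$ for every non-trivial word set $V$. If $H$ is recursively presented, then $G$ can be taken finitely presented.*

For non-trivial $V$, let $d(V)$ be the least derived length of a finite two-generator solvable group $S$ with $V(S)\ne1$. Such groups exist because $F_\infty$ embeds in $F_2$, which is residually a finite $2$-group.

**Theorem B.** *Let $H$ be a countable group in a variety $\mathfrak U$, let $V$ be non-trivial, and put $d=d(V)$. In each case below there is a group $G$ with a normal subgroup $N\cong H^{(\omega)}$ and the stated properties.*

1. *For arbitrary $H$: $G$ has two generators, $N\le V(G)$, and $G\in\mathfrak U\mathfrak A^{2+d}$.*
2. *For recursively presented $H$: $G$ has two generators, $N\le V(G)$, and $G$ is finitely presented in $\mathfrak U\mathfrak A^{4+d}$.*
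3. *For recursively presented $H$: $G$ is finitely presented in $\mathfrak U\mathfrak A^4$.*

**Corollary C.** *Every recursively presented solvable group of derived length $l$ embeds, with subnormal defect at most two, in a group finitely presented in $\mathfrak A^{l+4}$.*

Even without subnormality, this answers a question of Remeslennikov: does every recursively presented solvable group embed in a group finitely presented in $\mathfrak A^n$ for some $n$? This is Problem 5.46 of the Kourovka Notebook, quoted from memory. I know of no earlier solution.

**Corollary D.** *There is a single two-generator finitely presented group containing every recursively presented group as a subnormal subgroup of defect at most two.*

Defect two is optimal in Theorems A and B(1, 2). Indeed, if the complete group $S_3$ is normal in $G$, then it is a direct factor, so it does not lie in $G'$. For finitely generated $H$, recursive presentability is necessary for an embedding in a group that is finitely presented, either absolutely or in $\mathfrak A^n$.

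The main novelty lies in the finiteness conclusions. I do not claim that the groups of Theorem B are absolutely finitely presented, that the constant $4$ is optimal, or that Theorem A extends to type $\mathrm F_3$.

### Tools and credits

We use Lagrange's four-square theorem and the following three results. Higman's and Leary's theorems are not used.

* **MRDP theorem** [Ma]. Every recursively enumerable subset of $\mathbb Z^r$ has the form $\{x:\exists z\in\mathbb Z^n\ \varphi(x,z)=0\}$ for some $n$ and some integer polynomial $\varphi$.
* **Surjection to pairs** [BHMS]. A subgroup of a finite direct product of finitely presented groups is finitely presented if its projection to each pair of factors has finite index.
* **Ore's theorem** [Or]. Every permutation of a countably infinite set is a commutator of two permutations.

Functions supported on half-lines come from [NN], and functions supported on powers of two come from Hall. Both are used in [M1]. The use of Diophantine sets for Higman's theorem goes back to Valiev (see [LS, IV.7]), and the factor $1-\varphi^2$ in §3 is Putnam's device. Deriving all substitution instances of a relator from finitely many relations is in the spirit of [OS]. The main new step is Proposition 4, which does this while keeping a direct power normal.

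## 2. Frames

We write $[a,b]=aba^{-1}b^{-1}$. If $Q$ acts on $X$, then $H\operatorname{Wr}_XQ=H^X\rtimes Q$, where $(qfq^{-1})(x)=f(q^{-1}x)$. The subscript is omitted for the regular action. The finitely supported functions form a normal subgroup $H^{(X)}$.

An **$H$-frame** of a group $G$ is a normal subgroup $N$ together with a homomorphism
$$\pi:G\to H\operatorname{Wr}_XQ,\qquad X\text{ countably infinite},$$
that maps $N$ isomorphically onto $H^{(X)}$. The frame has **depth $h$** if $Q\in\mathfrak A^h$. We do not require $\pi$ to be injective on $G$.

**Lemma 1.** *Let $N$ be an $H$-frame of $K$. Let $Q_1$ act on a non-empty countable set $Y$, and let $\rho:G\to K\operatorname{Wr}_YQ_1$ be a homomorphism. Suppose that $\rho$ is injective on a normal subgroup $B$ and that $\rho(B)\supseteq N^{(Y)}$. Then $B\cap\rho^{-1}(N^{(Y)})$ is an $H$-frame of $G$. If $N$ has depth $h$ and $Q_1\in\mathfrak A^k$, the new frame has depth $h+k$.*

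*Proof.* The subgroup $N^{(Y)}$ is normal in $K\operatorname{Wr}_YQ_1$, so the stated subgroup is normal in $G$. Compose $\rho$ with
$$K\operatorname{Wr}_YQ_1\longrightarrow(H\operatorname{Wr}_XQ)\operatorname{Wr}_YQ_1=H\operatorname{Wr}_{X\times Y}(Q\operatorname{Wr}_YQ_1).$$
The composite maps the stated subgroup isomorphically onto $H^{(X\times Y)}$. Under the last hypothesis, $Q\operatorname{Wr}_YQ_1\in\mathfrak A^{h+k}$. ∎

In particular, if $G$ has a $K$-frame and $K$ has an $H$-frame, then $G$ has an $H$-frame.

**Lemma 2.** *If $L\le G$ commutes elementwise with $vLv^{-1}$ for some $v\in V(G)$, then $L'\le V(G)$.*

*Proof.* The two subgroups have the same image in $G/V(G)$, so this image is abelian. ∎

## 3. Polynomial presentations

A *polynomial word* over a finite alphabet $A$ is an expression
$$w=a_1^{p_1}\cdots a_k^{p_k},\qquad a_i\in A,\quad p_i\in\mathbb Z[y_1,\dots,y_n].$$
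Evaluation at $y\in\mathbb Z^n$ gives an element $w(y)$ of the free group on $A$. A group is **polynomially presented** if it has a presentation
$$\langle A\mid w(y)=1\quad(w\in\mathcal W,\ y\in\mathbb Z^n)\rangle$$
with $A$ and $\mathcal W$ finite. Such a group is recursively presented.

Call a subset of $\mathbb Z^r$ *parametrized* if it is a finite union of images of integer polynomial maps $\mathbb Z^n\to\mathbb Z^r$. Half-lines in $\mathbb Z$ are parametrized, by the four-square theorem. Finite unions, finite products and polynomial images of parametrized sets are parametrized. Hence so are $\mathbb Z\setminus\{0\}$ and $\{(p,p')\in\mathbb Z^2\times\mathbb Z^2:p\ne p'\}$.

By substitution, a presentation is still polynomial if each of its finitely many polynomial words is evaluated only on some parametrized set.

**Proposition 3.** *For every countable group $H$ there is a three-generator group $K$ with an $H$-frame $N\le K'$ of depth $2$. If $H$ is recursively presented, $K$ can be taken polynomially presented.*

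*Proof.* List the elements of $H$ as $x_1,x_2,\dots$, allowing repetitions, and put $x_k=1$ for $k\le0$. Let
$$T=\{(k,l,m)\in\mathbb Z_{>0}^3:x_kx_l=x_m\}.$$
If $T\subseteq T^*\subseteq T\cup\mathbb Z_{\le0}^3$, the multiplication table of $H$ gives
$$H=\langle x_k\ (k\in\mathbb Z)\mid x_k=1\ (k\le0),\quad x_kx_l=x_m\ ((k,l,m)\in T^*)\rangle.\tag{1}$$

In general, take $T^*=T$. If $H$ is recursively presented, let $x_k$ be the value of the $k$-th word in an effective list of all words. Then $T$ is recursively enumerable. Choose $\varphi$ for $T$ by the MRDP theorem, and take
$$T^*=\{(1-\varphi(k,l,m,z)^2)\cdot(k,l,m):\ k,l,m>0,\ z\in\mathbb Z^n\}.$$
This set is parametrized. It satisfies the required inclusions because $1-\varphi^2$ equals $1$ when $\varphi=0$ and is non-positive otherwise.

For letters $g,u,t$, define the polynomial word
$$\xi(k;i,j)=u^it^j\,[u^{-k}gu^k,t]\,t^{-j}u^{-i}.$$
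Let $K$ have generators $g,u,t$ and the following relations, in which unrestricted indices range over $\mathbb Z$:

* **(K1)** $\xi(k;0,0)=1$ for $k\le0$, and $\xi(k;0,0)\xi(l;0,0)=\xi(m;0,0)$ for $(k,l,m)\in T^*$.
* **(K2)** $[\xi(k;p),\xi(l;p')]=1$ for $p\ne p'$ in $\mathbb Z^2$.
* **(K3)** $[t,\xi(k;i,j)]=1$ for $i\ne0$.
* **(K4)** $[g,\xi(k;i,j)]=1$ for $j<0$, and $[\xi(i;i,j)^{-1}g,\ \xi(k;i,j)]=1$ for $j\ge0$.

If $T^*$ is parametrized, this is a polynomial presentation.

Put $H_p=\langle\xi(k;p):k\in\mathbb Z\rangle$ and $N=\langle H_p:p\in\mathbb Z^2\rangle\le K'$. By (1), (K1) and (K2), there is an epimorphism $\alpha:H^{(\mathbb Z^2)}\to N$ sending $x_k$ in coordinate $p$ to $\xi(k;p)$.

Conjugation by $u$ sends $H_{(i,j)}$ to $H_{(i+1,j)}$. Conjugation by $t$ sends $H_{(0,j)}$ to $H_{(0,j+1)}$, and fixes the other $H_p$ by (K3). By (K4), $g$ normalizes every $H_p$. Thus $N\trianglelefteq K$.

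Now let $u$ act on $\mathbb Z^2$ by $(i,j)\mapsto(i+1,j)$. Let $t$ act by $(0,j)\mapsto(0,j+1)$, fixing all other points. The conjugates of $t$ by powers of $u$ commute, so these two permutations generate a metabelian group $Q$. Interpret $g$ as the function
$$g(i,j)=\begin{cases}x_i&j\ge0,\\1&j<0.\end{cases}$$
In $H\operatorname{Wr}_{\mathbb Z^2}Q$, the commutator $[u^{-k}gu^k,t]$ is trivial off the line $i=0$, and its value at $(0,j)$ is $g(k,j)g(k,j-1)^{-1}$. Hence $\xi(k;p)$ becomes the function with value $x_k$ at $p$ and $1$ elsewhere.

It follows that (K1)–(K4) hold in the wreath product. We obtain $\pi:K\to H\operatorname{Wr}_{\mathbb Z^2}Q$ with $\pi\alpha=\mathrm{id}$, so $N$ is an $H$-frame of depth $2$. ∎

## 4. From polynomial to finite presentations

**Proposition 4.** *Let $K$ be polynomially presented. There are a finitely presented group $P$, an integer $n$, a homomorphism*
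$$\rho:P\to(K\operatorname{Wr}\mathbb Z)\operatorname{Wr}\mathbb Z^n=K\operatorname{Wr}_{\mathbb Z\times\mathbb Z^n}(\mathbb Z\operatorname{Wr}\mathbb Z^n),$$
*and a normal subgroup $B$ of $P$, contained in $P'$, which $\rho$ maps isomorphically onto $(K')^{(\mathbb Z\times\mathbb Z^n)}$.*

Step 2 of the proof makes all values of a polynomial word central in a subgroup, using finitely many relations. Step 1 prepares a presentation for which centrality is enough.

*Proof.* Write $K=\langle A\mid w(y)=1\ (w\in\mathcal W,\ y\in Y)\rangle$ with $Y=\mathbb Z^n$. Adding variables, assume $n\ge4$. The polynomial $q(y)=y_1^2+\dots+y_n^2$ takes exactly the non-negative integer values, and it vanishes only at $0$.

**Step 1: an auxiliary group.** Let $F$ be free on $\Sigma=A\sqcup A^+\sqcup\{s\}$, where $A^+=\{a^+:a\in A\}$. For a word $z$ over $A$, let $z^+$ be its copy over $A^+$. Put $a_j=s^jas^{-j}$. Consider the finitely many relations
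$$a^+=a\cdot sa^+s^{-1},\qquad[a,sb^+s^{-1}]=1\qquad(a,b\in A),\tag{2}$$
and the following words, where $w\in\mathcal W$ and $a,b\in A$:
$$
\begin{aligned}
&w(y)^+&&(y\in Y),\\
&[a,b_j],\quad[a^+,b_{-j}]&&(j\ge1),\\
&[a_j^{-1}a^+,b_j]&&(j\ge0).
\end{aligned}\tag{3}
$$
Substitute $j=1+q(y)$ in the second line and $j=q(y)$ in the third. The words (3) are then exactly the values $r(y)$, $y\in Y$, of a finite set $\mathcal R$ of polynomial words $r$ over $\Sigma$.

Let $E$ be the quotient of $F$ by the relations (2) and the relations saying that every word in (3) is **central**.

Define $\eta:F\to K\operatorname{Wr}\mathbb Z$ as follows.

* $\eta(s)$ is the shift $j\mapsto j+1$.
* $\eta(a)$ has value $a$ at $0$ and is trivial elsewhere.
* $\eta(a^+)$ has value $a$ at every $j\ge0$ and is trivial elsewhere.

This map respects (2) and kills every word in (3). In particular, it factors through $E$.

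*Claim.* Let $M$ be the normal closure in $E$ of $\{[a,b]:a,b\in A\}$. Then $\eta$ maps $M$ isomorphically onto $(K')^{(\mathbb Z)}$.

By (2), the equality $z^+=z\cdot sz^+s^{-1}$ holds in $E$ for every word $z$ over $A$. For $z=w(y)$ the element $z^+$ is central, so $w(y)=1$ in $E$. Thus $K_j=\langle a_j:a\in A\rangle\le E$ is a quotient of $K$. Consequently $\eta$ maps $K_j$ isomorphically onto the $j$-th coordinate copy of $K$.

If an element $x$ commutes with a subgroup $L$ modulo the centre, then $l\mapsto[x,l]$ is a homomorphism from $L$ to the centre. So $x$ centralizes $L'$. Applied to (3), this gives:

* $K_i$ centralizes $K_j'$ for $i\ne j$;
* $a^+$ centralizes $K_j'$ for $j<0$;
* $a^+$ acts on $K_j'$ as $a_j$ does for $j\ge0$.

Also, $s$ permutes the $K_j'$. These subgroups therefore commute pairwise and generate a normal subgroup, which is $M$. The induced epimorphism $(K')^{(\mathbb Z)}\to M$, followed by $\eta$, is the identity. This proves the claim.

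**Step 2: the finite presentation.** Choose $\nu\ge2$ at least as large as the degree of every exponent in $\mathcal R$. Let $\Lambda$ be the additive group of polynomials in $\mathbb Z[y_1,\dots,y_n]$ of degree at most $\nu$. It is free abelian of finite rank and invariant under translations.

Let $\Phi$ be the free product of copies $\{c^p:p\in\Lambda\}$ of $\Lambda$, one for each $c\in\Sigma$. We regard $\mathcal R$ as a subset of $\Phi$. Define homomorphisms
$$\varepsilon_y:\Phi\to F,\quad c^p\mapsto c^{p(y)},\qquad\qquad\kappa:F\to\Phi,\quad c\mapsto c^1.$$
They satisfy $\varepsilon_y\kappa=\mathrm{id}$ for all $y\in Y$.

Let $Y$ act on $\Phi$ by translating exponents. Write $\tau_y$ for the element $y$ of the finitely presented group $\Phi\rtimes Y$. We choose the sign of the action so that
$$\varepsilon_x(\tau_yf\tau_y^{-1})=\varepsilon_{x-y}(f).$$
For $a,b\in A$, put
$$\delta_{ab}=[a^1,s^qb^1s^{-q}]\in\Phi.$$
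Then $\varepsilon_0(\delta_{ab})=[a,b]$. For $y\ne0$, the value $\varepsilon_y(\delta_{ab})=[a,b_{q(y)}]$ is one of the words (3).

Define $P$ as the quotient of the free product $(\Phi\rtimes Y)*F$ by the following relations.

* **(P1)** $fcf^{-1}=\varepsilon_0(f)\,c\,\varepsilon_0(f)^{-1}$, for $c\in\Sigma\subset F$ and $f$ in a fixed finite symmetric generating set of $\Phi$.
* **(P2)** $r=1$, for $r\in\mathcal R\subset\Phi$.
* **(P3)** The relations (2), in the factor $F$.
* **(P4)** $\delta_{ab}=[a,b]$ for $a,b\in A$, with the right side in $F$.

There are finitely many of these, so $P$ is finitely presented.

Define $\iota_y:F\to P$ by $\iota_y(z)=\tau_yz\tau_y^{-1}$. Relation (P1) extends to all $f\in\Phi$ and all elements of $F$. Applying it to $\tau_y^{-1}f\tau_y$ gives
$$f\,\iota_y(z)\,f^{-1}=\iota_y\big(\varepsilon_y(f)\,z\,\varepsilon_y(f)^{-1}\big)\qquad(f\in\Phi,\ z\in F,\ y\in Y).\tag{4}$$

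Take $f=r\in\mathcal R$. By (P2) and (4), $\iota_y(r(y))$ is central in $\iota_y(F)$. Conjugating by $\tau_y^{-1}$ shows that $\iota_0(r(y))$ is central in $\iota_0(F)$, for every $y$. Together with (P3), this shows that $\iota_0$, and hence every $\iota_y$, factors through $E$. Put
$$M_y=\iota_y(M),\qquad B=\langle M_y:y\in Y\rangle\le P'.$$

**Step 3: commutation and normality.** Let $y\ne0$. Since $\varepsilon_y(\delta_{ab})$ is central in $E$, equation (4) shows that every $\Phi$-conjugate of $\delta_{ab}$ centralizes $\iota_y(F)$. By (4) and (P4),
$$\iota_0(z[a,b]z^{-1})=\kappa(z)\,\delta_{ab}\,\kappa(z)^{-1}\qquad(z\in F).$$
These elements generate $M_0$, so $M_0$ centralizes $\iota_y(F)$. After translation, $M_x$ centralizes $\iota_y(F)$ whenever $x\ne y$. In particular, the $M_y$ commute pairwise.

The group $Y$ permutes the $M_y$, and $\Phi$ normalizes each of them by (4). The group $\iota_0(F)$ normalizes $M_0$ and centralizes the other $M_y$. Hence $B\trianglelefteq P$.

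**Step 4: the homomorphism.** Define $\rho$, with values in $(K\operatorname{Wr}\mathbb Z)\operatorname{Wr}Y$, as follows.

* $\rho(\tau_y)$ is translation by $y$.
* For $f\in\Phi$, $\rho(f)$ is the function $y\mapsto\eta(\varepsilon_y(f))$.
* For $z\in F$, $\rho(z)$ has value $\eta(z)$ at $0$ and is trivial elsewhere.

This defines a homomorphism on $(\Phi\rtimes Y)*F$. Relation (P1) holds because both sides are supported at $0$ and agree there. Relations (P2) and (P3) hold because $\eta$ kills (3) and respects (2). Relation (P4) holds because $\eta(\varepsilon_y(\delta_{ab}))=1$ for $y\ne0$. So $\rho$ is defined on $P$.

By Step 3, the maps $\iota_y$ induce an epimorphism $M^{(Y)}\to B$. Its composite with $\rho$ applies $\eta$ in each coordinate. By the claim, this composite is an isomorphism onto $(K')^{(\mathbb Z\times Y)}$. Therefore so is $\rho|_B$. ∎

**Corollary 5.** *For every recursively presented group $H$ there is a finitely presented group $P$ with an $H$-frame of depth $4$ contained in $P'$.*

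*Proof.* Apply Proposition 3, Proposition 4 and Lemma 1. The lemma applies because $N\le K'$, and it adds $2$ to the depth because $\mathbb Z\operatorname{Wr}\mathbb Z^n$ is metabelian. ∎

## 5. Two generators and the verbal condition

**Proposition 6.** *Let $P$ be finitely generated, with an $H$-frame $N\le P'$ of depth $h$. Let $S$ be a finite two-generator group in $\mathfrak A^d$, where $d\ge1$. There is a two-generator group $G$ with an $H$-frame of depth $h+d$ that lies in $V(G)$ whenever $V(S)\ne1$. If $P$ is finitely presented, so is $G$.*

*Proof.* Write $S=\langle\sigma,\tau\rangle$ and $P=\langle a_1,\dots,a_k\rangle$. Put $r=2k$ and
$$(b_1,\dots,b_r)=(a_1,a_1^{-1},\dots,a_k,a_k^{-1}).$$
Choose $m>2^{r+1}$ coprime to $|S|$. The differences $2^i-2^j$, for distinct $i,j\in\{1,\dots,r\}$, are non-zero and pairwise distinct modulo $m$.

Let $\Gamma=S\times\mathbb Z/m$, and let $c$ be the standard generator of its second factor. Call the sets $\{x\}\times\mathbb Z/m$ *slices*. We regard functions $\mathbb Z/m\to P$ as elements of $P^\Gamma$ supported on the slice $\{1\}\times\mathbb Z/m$.

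Define $e(2^i)=b_i$ for $1\le i\le r$, with $e$ trivial elsewhere. Define $f(0)=1$ and $f(j)=e(j)\cdots e(1)$ for $0<j<m$. Since $b_r\cdots b_1=1$, we have $f(j)f(j-1)^{-1}=e(j)$ for all $j\in\mathbb Z/m$. Set
$$G=\langle\sigma c,\ f\tau\rangle\le P\operatorname{Wr}\Gamma.$$
The elements $\sigma$ and $c$ commute and have coprime orders, so both lie in $G$. Thus $G$ maps onto $\Gamma$. It also contains $[f\tau,c]=[f,c]=e$.

Let $L\le G$ be generated by the $\langle c\rangle$-conjugates of $e$. It is supported on one slice and contains $e_i=c^{-2^i}ec^{2^i}$ for $1\le i\le r$. We have $e_i(0)=b_i$, and at each $j\ne0$ at most one $e_i$ is non-trivial. This has two consequences.

**(a) $L'=(P')^{\mathbb Z/m}$.** The commutator $[e_i,e_j]$ is supported at $0$, with value $[b_i,b_j]$. Since $L$ projects onto $P$ at $0$, conjugation in $L$ shows that $L'$ contains the copy of $P'$ at $0$. Now translate by $c$.

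**(b) $L$ projects onto each pair of coordinates in its slice.** Each generator of $P$ occurs twice among the $b_i$, up to inversion. So for $j\ne0$, the projection of $L$ to the coordinates $(0,j)$ contains $P\times1$. By translation this holds for every ordered pair of distinct coordinates, which proves (b).

Conjugation by $G$ permutes the slices transitively, and changes the values of functions only by inner automorphisms of $P$. Every slice therefore supports a conjugate of $L$ satisfying (b). It follows that $G\cap P^\Gamma$ projects onto every pair of coordinates. If $P$ is finitely presented, then $G\cap P^\Gamma$ is finitely presented by [BHMS]. It has finite index in $G$, so $G$ is finitely presented.

By (a) and conjugation, $G$ contains $(P')^\Gamma$ as a normal subgroup. Lemma 1 shows that $N^\Gamma$ is an $H$-frame of depth $h+d$.

Finally, suppose $V(S)\ne1$. Since $G$ maps onto $S$, some $v\in V(G)$ has non-trivial image in $S$. Then $L$ and $vLv^{-1}$ are supported on different slices, so they commute. Lemma 2 gives $L'\le V(G)$. Taking the normal closure gives $N^\Gamma\le(P')^\Gamma\le V(G)$. ∎

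## 6. Proof of Theorem B and Corollary C

Suppose a group $G_0$ has an $H$-frame $(N,\pi)$ of depth $h$, where $H\in\mathfrak U$. The target of $\pi$ lies in $\mathfrak U\mathfrak A^h$. So the verbal subgroup of $G_0$ defining this variety lies in $\ker\pi$, and it meets $N$ trivially.

Let $G$ be the quotient of $G_0$ by that verbal subgroup. Then $N$ embeds as a normal subgroup of $G$. Two-generation and the inclusion $N\le V(G_0)$, when they hold, pass to $G$. If $G_0$ is finitely presented, then $G$ is finitely presented in $\mathfrak U\mathfrak A^h$.

Choose $S$ as in the definition of $d(V)$.

* For (1), obtain $G_0$ from Propositions 3 and 6, with $h=2+d$.
* For (2), obtain $G_0$ from Corollary 5 and Proposition 6, with $h=4+d$.
* For (3), obtain $G_0$ from Corollary 5, with $h=4$.

Corollary C is case (3) with $\mathfrak U=\mathfrak A^l$. ∎

## 7. Proof of Theorem A and Corollary D

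**Proposition 7.** *For every countable group $J$ there is a two-generator group of type $\mathrm{FP}_2$ with a $J$-frame. If $J$ is recursively presented, this group can be taken finitely presented.*

*Proof.* The second assertion follows from Corollary 5 and Proposition 6 with $S=1$. We deduce the first from it.

Let $W=J\operatorname{Wr}_{\mathbb Z}\operatorname{Sym}(\mathbb Z)$. Every $f\in J^{\mathbb Z}$ is a commutator with the shift, because the equations $f(j)=f_1(j)f_1(j-1)^{-1}$ can be solved recursively for $f_1$ in both directions. By Ore's theorem, every element of $W$ is therefore a product of two commutators.

Let $A_0$ be a countably infinite alphabet. Given $A_k$, form $A_{k+1}$ by adjoining four new letters $a_{k,w},b_{k,w},c_{k,w},d_{k,w}$ for every group word $w$ over $A_k$. The group
$$C=\Big\langle\ \bigcup_kA_k\ \Big|\ w=[a_{k,w},b_{k,w}][c_{k,w},d_{k,w}]\text{ for all }k,w\ \Big\rangle$$
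is recursively presented.

Define $\theta:C\to W$ inductively. Map $A_0$ onto $J^{(\mathbb Z)}$. Once $\theta$ is defined on $A_k$, choose the images of the four letters belonging to $(k,w)$ so that their relation holds. When $\theta(w)=1$, choose all four images to be trivial.

The kernel $R$ of $\theta$ is perfect. Indeed, an element of $R$ is represented by a word $w$ over some $A_k$, and the four corresponding letters lie in $R$. Moreover, $C/R\cong\theta(C)\le W$ has the $J$-frame $J^{(\mathbb Z)}$.

By the second assertion, there is a two-generator finitely presented group $U$ with a $C$-frame $B\cong C^{(X)}$, given by a map $U\to C\operatorname{Wr}_XQ$. Let $B_R\le B$ correspond to $R^{(X)}$. It is perfect. It is normal in $U$, since $R^{(X)}$ is normal in the wreath product.

Put $G=U/B_R$. The induced map $G\to(C/R)\operatorname{Wr}_XQ$ makes $B/B_R$ a $(C/R)$-frame. By Lemma 1, $G$ has a $J$-frame.

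It remains to recall why a quotient of a finitely presented group by a perfect normal subgroup has type $\mathrm{FP}_2$. Take a finite presentation complex for $U$. Its covering corresponding to $B_R$ has zero first homology. The cellular chains of this covering give an exact sequence
$$C_2\to C_1\to C_0\to\mathbb Z\to0$$
in which the $C_i$ are finitely generated free $\mathbb ZG$-modules. ∎

*Proof of Theorem A.* Take $K$ and its $H$-frame $N_0\le K'$ from Proposition 3. Let
$$J=K^{(F_2)}\rtimes F_2$$
be the restricted regular wreath product. It is countable. If $H$ is recursively presented, then so are $K$ and $J$. By Lemma 1, $N_1=N_0^{(F_2)}$ is an $H$-frame of $J$.

For every non-trivial $V$ we have $V(F_2)\ne1$. A non-trivial element of $V(F_2)$ moves each coordinate copy of $K$ to a different one. Lemma 2 gives
$$N_1\le(K')^{(F_2)}\le V(J).$$

Let $G$ be given by Proposition 7, with $J$-frame $B\cong J^{(X)}$. By Lemma 1, the subgroup $N\le B$ corresponding to $N_1^{(X)}$ is an $H$-frame of $G$. Thus $N\trianglelefteq G$ and $N\cong H^{(\omega)}$. For every non-trivial $V$, we have $N\le V(B)\le V(G)$. ∎

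*Proof of Corollary D.* List effectively all recursively enumerable sets of relators on a fixed countable alphabet. The restricted direct product $H$ of the groups so presented is recursively presented. Apply Theorem A to $H$. Every recursively presented group is a direct factor of $N$, and so is normal in the normal subgroup $N$ of $G$. ∎
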